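# Lagrangian multiforms and the converse of the closure relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrangian 2-forms of the Adler–Bobenko–Suris (ABS) equations are known to be closed on solutions. We prove the converse. Take the 2-form of any ABS equation other than H1, Q1|δ=0 and A1|δ=0. If it is closed on the solutions of a non-separable analytic lattice equation, then that equation is the ABS equation, up to a relabelling of the one field value that the closure relation does not contain. Consistency, affine linearity and algebraicity are not assumed. For Q2, Q3|δ≠0 and Q4 non-separability can be dropped as well. Thus invariance of the action under deformations of the surface already implies the Euler–Lagrange equations. In the three excluded cases the converse is false.

## 1. Introduction

Integrability of a lattice equation is now commonly understood as multidimensional consistency: copies of the equation can be imposed on all faces of a higher-dimensional lattice without conflict [1, 2]. Adler, Bobenko and Suris [3] classified the consistent affine linear equations with the symmetries of the square and the tetrahedron property. They obtained the list H1–H3, Q1–Q4, A1–A2. They also found an action for each member, extending earlier work on equations of KdV type [4].

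Lobb and Nijhoff [5] brought the two structures together. For most of the list they showed that a 3-point Lagrangian, regarded as a discrete 2-form, is closed on solutions. The action is then unchanged when the surface is deformed. They proposed a variational principle with two requirements: the action should be invariant under deformations of the surface, and stationary under variations of the field. They left open whether this principle necessarily leads to consistent equations.

The closure relation has since been strengthened several times. Bobenko and Suris [6] proved it for the whole list, including Q4; see also [7]. Boll, Petrera and Suris [8, 9] showed that it holds on all solutions of the Euler–Lagrange equations of the 2-form, the *corner equations*, which are weaker than the ABS equations. Richardson and Vermeeren [10, 11] studied the branches of the logarithms and expanded the exterior derivative around its double zero.

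All these results deduce closure from the equations of motion. Here we go in the opposite direction. We treat the closure relation as a functional equation whose unknown is the lattice equation, and we solve it. Apart from exceptions which we specify, the only solution is the ABS equation. The second requirement of [5] is therefore a consequence of the first.

The proof has two parts. For algebraic equations we use monodromy, as in the theory of functional equations of the dilogarithm [12]. The main work is to show that an analytic solution must be algebraic, and for this we use Ax's theorem on exponentials [13]. This step is similar in spirit to the algebraization theorems of web geometry [14].

## 2. Quadrilateral Lattice Equations and 3-point Lagrangians

Let $u$ be a complex field on $\mathbb Z^N$. Subscripts denote unit shifts, and direction $i$ carries a parameter $\alpha_i$. An ABS equation has the form
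$$Q(u,u_1,u_2,u_{12};\alpha_1,\alpha_2)=0. \tag{2.1}$$
It is affine linear in each field and consistent around the cube. The tetrahedron property means that on a cube $u$ is determined by $u_{12},u_{13},u_{23}$.

Until section 4 we leave aside H1, Q1|δ=0 and A1|δ=0. For the other equations, after a substitution $u=f(x)$ and a suitable choice of parameters, (2.1) is equivalent to the 3-leg form
$$\Psi(x,x_1;\alpha_1)=\Psi(x,x_2;\alpha_2)\,\Phi(x,x_{12};\alpha_1-\alpha_2). \tag{2.2}$$
By the symmetry of the square, this form can be centred at any vertex [3, 6, 15]. The data are as follows, with a non-zero $\delta$ normalized in the types Q and A.

### 2.1. H2
$$f(x)=x,\qquad \Psi=x+y+\alpha,\qquad \Phi=\frac{x-y+\alpha}{x-y-\alpha}.$$

### 2.2. H3
$$f(x)=e^{2x},\qquad \Psi=e^{2x+2y}+\delta e^{2\alpha},\qquad \Phi=\frac{\sinh(x-y-\alpha)}{\sinh(x-y+\alpha)}.$$

### 2.3. Q1|δ≠0 and A1|δ≠0
Here $f$ and $\Phi$ are as for H2. For Q1 we have $\Psi=\Phi$, and for A1 we have $\Psi(x,y;\alpha)=\Phi(x,-y;\alpha)$.

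### 2.4. Q3|δ=0 and A2
$$f(x)=e^{2x},\qquad \Phi=\frac{\sinh(x-y+\alpha)}{\sinh(x-y-\alpha)}.$$
For Q3 we have $\Psi=\Phi$, and for A2 we have $\Psi(x,y;\alpha)=\Phi(x,-y;\alpha)$.

### 2.5. Q2, Q3|δ≠0 and Q4
$$\Psi=\Phi=\frac{[x+y+\alpha]\,[x-y+\alpha]}{[x+y-\alpha]\,[x-y-\alpha]}.$$
In the three cases $f(x)=x^2,\ \cosh 2x,\ \wp(x)$ and $[x]=x,\ \sinh x,\ \sigma(x)$ respectively.

We assume throughout that none of the numbers $2\alpha_i$ and $2(\alpha_i-\alpha_j)$, $i\neq j$, is zero or a period of $f$.

Locally there are functions $L(x,y;\alpha)$ and $\Lambda(x,y;\alpha)$ with
$$e^{\partial_xL}=\Psi(x,y;\alpha),\qquad e^{\partial_yL}=\Psi(y,x;\alpha),$$
and likewise for $\Lambda$ and $\Phi$. Any local branches may be used below. The 3-point Lagrangian is
$$\mathcal L_{ij}=L(x,x_i;\alpha_i)-L(x,x_j;\alpha_j)-\Lambda(x_i,x_j;\alpha_i-\alpha_j).$$
Its exterior derivative $\Gamma=\Delta_1\mathcal L_{23}+\Delta_2\mathcal L_{31}+\Delta_3\mathcal L_{12}$ equals
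$$\Gamma=\sum_{(ijk)}\Big(L(x_i,x_{ij};\alpha_j)-L(x_j,x_{ij};\alpha_i)+\Lambda(x_i,x_j;\alpha_i-\alpha_j)-\Lambda(x_{ik},x_{jk};\alpha_i-\alpha_j)\Big), \tag{2.3}$$
where the sum is over cyclic permutations of $(123)$.

Thus $\Gamma$ depends only on the six fields $x_v$, $v\in\{1,2,3,12,13,23\}$. We work near a *regular* configuration. This means that all legs are finite and non-zero, and that $f'(x_v)$ is finite and non-zero.

Put $\ell_v=\partial\Gamma/\partial x_v$. The corner equations are $\ell_v=0$. For cyclic $(ijk)$,
$$e^{\ell_i}=\frac{\Psi(x_i,x_{ij};\alpha_j)\,\Phi(x_i,x_j;\alpha_i-\alpha_j)}{\Psi(x_i,x_{ik};\alpha_k)\,\Phi(x_i,x_k;\alpha_i-\alpha_k)}, \tag{2.4}$$
$$e^{\ell_{ij}}=\frac{\Psi(x_{ij},x_i;\alpha_j)\,\Phi(x_{ij},x_{jk};\alpha_i-\alpha_k)}{\Psi(x_{ij},x_j;\alpha_i)\,\Phi(x_{ij},x_{ik};\alpha_j-\alpha_k)}. \tag{2.5}$$
An odd permutation of the indices inverts these expressions.

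The list has three properties which we shall use.

**(P1)** For generic $x$, both $\Psi(x,y;\alpha)$ and $\Phi(x,y;\alpha)$ are non-constant Möbius functions of $f(y)$. Up to a factor independent of $y$, the function $\Phi$ (or $1/\Phi$, for H3) is
$$\frac{f(y)-f(x+\alpha)}{f(y)-f(x-\alpha)}.$$

**(P2)** The field $\mathbb C(f,f')$ is the function field of the algebraic group $\mathcal G=\mathbb C/\{\text{periods of }f\}$. This group is $\mathbb C$, $\mathbb C^*$ or an elliptic curve.

**(P3)** Each $e^{\ell_v}$ is a rational function of the six $u_w=f(x_w)$ and of $f'(x_v)$. For Q4 the quasi-periodicity factors of $\sigma$ cancel, because the leg parameters have the same sum in the numerator and the denominator of (2.4) and (2.5).

## 3. The closure relation and its converse

The closure relation of [5, 6] states that $\Gamma=0$, for suitable branches, when $u_{12},u_{23},u_{31}$ are computed from (2.1). We now allow these three values to be computed in an arbitrary way.

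By a *family of lattice type* we mean holomorphic functions
$$x_i=x_i(y_i),\qquad x_{ij}=x_{ij}(y_i,y_j),$$
with regular values and with each $x_i$ non-constant. Here $y_1,y_2,y_3$ are independent variables, each ranging over a small ball of any dimension. The family is *non-separable* if no $x_{ij}$ has the form $a(y_i)+b(y_j)$.

Any three quadrilateral equations solved for $u_{ij}$ give a family of lattice type once $u$ is fixed, with $y_i=x_i$. So does any multi-component system, with $y_i$ the collection of all components at the $i$-th neighbour.

**Theorem 1.** *Let $\mathcal L$ be any Lagrangian in the list 2.1–2.5. If $\Gamma$ is constant on a non-separable family of lattice type, then all six corner equations hold on that family. Moreover, there is a constant $w\in\mathbb C\cup\{\infty\}$ such that*
$$Q(w,u_i,u_j,u_{ij};\alpha_i,\alpha_j)=0\qquad\text{for all } i\neq j.$$

For a single equation with lattice parameters, which is the setting of [3, 5], more can be said.

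**Theorem 2.** *Consider an equation*
$$u_{ij}=F(u,u_i,u_j;\alpha_i,\alpha_j),$$
*where $F$ is meromorphic on $D^3\times P^2$ for some domains $D,P\subset\mathbb C$ and depends on both $u_i$ and $u_j$. Suppose that a Lagrangian in the list 2.1–2.5 satisfies the closure relation on its solutions, for an open set of regular data and parameters. In the cases 2.1–2.4, suppose also that the equation is not of the form $x_{ij}=a(x,x_i)+b(x,x_j)$. Then the equation is*
$$Q(g(u),u_i,u_j,u_{ij};\alpha_i,\alpha_j)=0$$
*for some function $g$.*

*If $g$ is not constant and the equation is consistent around the cube, then $g$ is the identity. The only exception is H3|δ=0, where $g$ may be a dilation.*

The function $g$ cannot be avoided in the first assertion, since $\Gamma$ does not contain $u$. Below we prove the corner equations in the simplest situation, that of algebraic equations. The general case is reduced to this one in appendix B, using a lemma from appendix A. Theorem 2 is proved in appendix C.

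**Example: algebraic equations.** In this case the family need not be of lattice type.

**Proposition 1.** *Let the six fields $u_v$ be algebraic functions of some parameters. Suppose that no non-trivial linear combination of the $x_v$ with constant coefficients is constant. If $\Gamma$ is constant, then $\ell_v=0$ for all $v$.*

*Proof.* Let $V$ be a smooth irreducible projective variety whose function field is generated by the parameters, the $u_v$ and the $f'(x_v)$. By (P3) the functions $E_v=e^{\ell_v}$ are rational on $V$. So are the 1-forms $dx_v=du_v/f'(x_v)$. On an open subset of $V$ we have
$$\sum_v\ell_v\,dx_v=d\Gamma=0, \tag{3.1}$$
and this identity persists under analytic continuation.

Continuation around a prime divisor $Z$ adds $2\pi i\,\mathrm{ord}_ZE_v$ to $\ell_v$. Hence
$$\sum_v(\mathrm{ord}_ZE_v)\,dx_v=0,$$
and by hypothesis all these orders vanish. So $E_v$ has neither zeros nor poles, and $\ell_v$ is constant. Now (3.1) is itself a linear relation with constant coefficients, so $\ell_v=0$. ∎

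The corner equations on all cubes imply the Euler–Lagrange equations on every quadrilateral surface [8]. Theorem 1 therefore reduces the principle of [5] to its geometric half.

**Variational principle for the surface alone.** *For the Lagrangians 2.1–2.5, suppose that the action is invariant under local deformations of the surface for all solutions of a non-separable analytic lattice system. Then these solutions are critical points of the action on every surface.*

For these Lagrangians the theorem also answers the question about consistency raised in [5]. It does not assume that $u_{123}$ can be defined, yet it concludes that the six values belong to a solution of the consistent ABS system on the cube.

## 4. Discussion and comparison with the KP case

The three excluded Lagrangians really are exceptions. For H1 we have $L=uu_i$ and $\Lambda=(\alpha_i-\alpha_j)\ln(u_i-u_j)$, so
$$\Gamma=\sum_{(ijk)}u_{ij}(u_i-u_j)-\sum_{(ijk)}(\alpha_i-\alpha_j)\ln\frac{u_{ik}-u_{jk}}{u_i-u_j}.$$
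The vanishing of the first sum is the lattice potential KP equation. It is equivalent to the equality of the three ratios under the logarithms, so it makes the second sum vanish too. Thus $\mathcal L$ is closed on all solutions of a three-dimensional equation, a fact implicit in the computation in [5].

In particular, the Lagrangian is closed on the solutions of H1 with any other parameters $\beta_i$. These solutions satisfy the corner equations only when $\beta_i-\alpha_i$ is independent of $i$.

For Q1|δ=0 we have $L=\Lambda=\alpha\ln(u-v)$. Then $\Gamma=\sum_i\alpha_i\ln M_i$, up to a constant, where
$$M_1=\frac{(u_1-u_2)(u_{23}-u_{12})(u_3-u_{13})}{(u_2-u_{12})(u_{13}-u_{23})(u_3-u_1)}$$
and $M_2,M_3$ are obtained cyclically. The lattice Schwarzian KP equation says that a Möbius involution exchanges each $u_i$ with $u_{jk}$.

The $M_i$ are Möbius invariant, so we may take this involution to be $u\mapsto-u$. Substitution gives $M_i=1$. Hence closure holds on all solutions of Schwarzian KP, which include those of the cross-ratio equation with arbitrary parameters. The case A1|δ=0 follows by changing the sign of $u$ at alternate sites. Both examples parallel the continuous case in [5], where closure follows from auxiliary equations of KP type.

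Nothing of this kind happens for the Lagrangians 2.1–2.5. Consider an octahedron equation that is consistent in four dimensions in the sense of [16], and add a direction $0$. With $x_0$ fixed, the equation determines $x_{ij}$ from $y_i=(x_i,x_{0i})$ and $y_j$. By consistency, the resulting family solves the equation in the directions $1,2,3$. If this family were non-separable and satisfied closure, Theorem 1 would make $x_{ij}$ independent of $x_{0i}$. So no genuine equation of this kind can replace the ABS equation.

Non-separability cannot be dropped in general. For Q1|δ≠0 and Q3|δ=0, every term of (2.3) depends on a difference of two fields. These terms cancel in pairs on solutions of the wave equation $x_{ij}=x_i+x_j-x$.

It is also essential that the theorems concern families of fields. The single equation $\Gamma=0$ defines a five-dimensional set, whereas the solutions of the corner equations form a four-dimensional one [8]. There is nevertheless an arithmetic converse for individual fields.

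For H2, Q1|δ≠0, A1|δ≠0 and Q2, write the Lagrangian as a sum of terms $\pm z\ln z$, where $z$ runs over the linear factors of the legs.

**Proposition 2.** *For these four Lagrangians, let the nine numbers $x_v,\alpha_i$ be algebraic and linearly independent over $\mathbb Q$. Then $\Gamma=0$ implies all six corner equations.*

*Proof.* We have $\Gamma=\sum_r\epsilon_rz_r\ln z_r$, with $\epsilon_r=\pm1$ and $z_r$ integer linear forms in the nine numbers. From (2.3), $\sum_r\epsilon_rz_r$ vanishes identically. Hence
$$\Gamma=\sum_vx_v\ell_v+\sum_i\alpha_i\mu_i,$$
where the $\ell_v$ and $\mu_i$ are integer combinations of the $\ln z_r$.

Expand the $\ell_v$ and $\mu_i$ in a basis of their $\mathbb Q$-span. By Baker's theorem [17], logarithms of algebraic numbers that are linearly independent over $\mathbb Q$ remain so over $\overline{\mathbb Q}$. The coefficient of each basis element in $\Gamma$ therefore vanishes. That coefficient is a rational combination of the nine numbers, so the combination is trivial. Thus every $\ell_v$ is zero. ∎

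## 5. Conclusions

For every ABS Lagrangian except H1, Q1|δ=0 and A1|δ=0, the closure relation characterizes the lattice equation among non-separable analytic equations. For Q2, Q3|δ≠0 and Q4 it does so among all analytic equations in which $u_{ij}$ depends on $u_i$ and $u_j$.

We have not classified the separable solutions in the cases 2.1–2.4, nor all solutions in the three excluded cases. The proof of Proposition 1 uses only that the gradient of $\Gamma$ consists of logarithms of rational functions, so it applies to other multiforms with this property. It would be interesting to know whether the analytic theorem extends to them too.

## Appendix A. Exponentials and separation of variables

We use the following consequence of Theorem 3 of [13].

**Ax's theorem.** *Let $g_1,\dots,g_N$ be germs of holomorphic functions of several variables, linearly independent over $\mathbb Q$ modulo constants. Then the field generated by the $g_s$ and the $e^{g_s}$ has transcendence degree at least $N+1$ over $\mathbb C$.*

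Consider germs at a point of $\mathbb C^3$, with coordinates $x_1,x_2,x_3$. For $k=1,2$ we define two objects:

- $\mathcal F_k$ is the field generated by the meromorphic germs that depend on at most $k$ of the coordinates.
- $\mathcal A_k\subset\mathcal F_k$ is the space of sums of holomorphic germs that depend on at most $k$ of the coordinates.

A holomorphic germ lies in $\mathcal A_k$ exactly when all its mixed derivatives in $k+1$ distinct coordinates vanish.

**Lemma A.** *Let $g_1,\dots,g_r$ be holomorphic germs, linearly independent over $\mathbb Q$ modulo $\mathcal A_k$. Suppose that each $e^{g_s}$ is algebraic over $\mathcal F_k$. Then $g_1,\dots,g_r$ are algebraically independent over $\mathcal F_k$.*

*Proof.* Suppose not. The algebraic relations involve only finitely many generators $h_1,\dots,h_m$ of $\mathcal F_k$, each depending on at most $k$ coordinates. Over $\mathbb C(h_1,\dots,h_m)$, the $g_s$ and $e^{g_s}$ generate a field of transcendence degree at most $r-1$.

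Take $n$ independent copies $x_i^a$, $a\in\mathbb Z/n\mathbb Z$, of each coordinate. For $\tau=(a,b,c)$ write $g^\tau=g(x_1^a,x_2^b,x_3^c)$. Let $\mathcal T$ be the set of all triples if $k=2$, and the set of triples with $a+b+c=0$ if $k=1$. Then $|\mathcal T|=n^{k+1}$, and two distinct members of $\mathcal T$ agree in at most $k$ places.

There are at most $mn^k$ distinct functions $h_j^\tau$. Hence the $g_s^\tau$ and their exponentials, for $\tau\in\mathcal T$, generate a field of transcendence degree at most
$$mn^k+(r-1)n^{k+1}. \tag{A.1}$$

Now suppose that $\sum_{\tau,s}q_{\tau s}g_s^\tau$ is constant, with rational coefficients. Differentiate with respect to any $k+1$ of the three variables belonging to one triple $\tau$. Only the terms with that $\tau$ survive. So $\sum_sq_{\tau s}g_s\in\mathcal A_k$, and therefore $q_{\tau s}=0$.

Ax's theorem thus applies to the $rn^{k+1}$ functions $g_s^\tau$, and the transcendence degree exceeds $rn^{k+1}$. For $n\ge m$ this contradicts (A.1). ∎

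## Appendix B. Proof of Theorem 1

We first prove the corner equations. Through a generic point of the family, choose a generic line in each of the three balls. Along these lines the $x_i$ are local coordinates, and
$$\partial_i\partial_jx_{ij}\not\equiv0,\qquad \partial_i=\partial/\partial x_i. \tag{B.1}$$
It is enough to prove $\ell_v=0$ on the product of the lines. So in Steps 1–4 we take $y_i=x_i$.

No non-trivial linear combination of the six $x_v$ is constant. Indeed, applying $\partial_i\partial_j$ shows that the coefficient of $x_{ij}$ is zero, and the remaining three functions are coordinates.

Since $\Gamma$ is constant,
$$\sum_v\ell_v\,\partial_ix_v=\ell_i+\ell_{ij}\,\partial_ix_{ij}+\ell_{ik}\,\partial_ix_{ik}=0. \tag{B.2}$$

**Lemma B.** *If all $e^{\ell_v}$ and all $\partial_ix_v$ are algebraic over $\mathcal F_k$, then all $\ell_v$ lie in $\mathcal A_k$.*

*Proof.* Among the $\ell_v$ choose a basis $g_1,\dots,g_r$ of their $\mathbb Q$-span modulo $\mathcal A_k$. Write
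$$\ell_v=\sum_sq_{vs}g_s+a_v,\qquad q_{vs}\in\mathbb Q,\quad a_v\in\mathcal A_k.$$
Then (B.2) is a linear relation between $1,g_1,\dots,g_r$, with coefficients algebraic over $\mathcal F_k$. By Lemma A the coefficient $\sum_vq_{vs}\partial_ix_v$ of $g_s$ vanishes, for each $i$ and $s$. So $\sum_vq_{vs}x_v$ is constant, and all $q_{vs}$ are zero. This forces $r=0$. ∎

**Step 1: each $u_{ij}$ is algebraic over $\mathcal F_1$.**

Every $x_v$ depends on at most two coordinates. By (P1), all $e^{\ell_v}$ and $\partial_ix_v$ lie in $\mathcal F_2$. Lemma B gives $\partial_1\partial_2\partial_3\ell_{12}=0$.

Let a superscript $t$ denote the substitution $x_3=t$. For two values $t,t'$, the difference $\ell_{12}^t-\ell_{12}^{t'}$ is a function of $x_1$ plus a function of $x_2$. By (2.5) this means
$$R(x_{12})=A(x_1)B(x_2), \tag{B.3}$$
where
$$R(\xi)=\frac{\Phi(\xi,x_{23}^t;\alpha_1-\alpha_3)}{\Phi(\xi,x_{23}^{t'};\alpha_1-\alpha_3)}\cdot\frac{\Phi(\xi,x_{13}^{t'};\alpha_2-\alpha_3)}{\Phi(\xi,x_{13}^t;\alpha_2-\alpha_3)}.$$
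By (P1) and (P2), $R$ is a rational function of $f(\xi)$ and $f'(\xi)$. Its coefficients lie in the field $K=\mathbb C(u_{13}^t,u_{13}^{t'},u_{23}^t,u_{23}^{t'})$.

We claim that $R$ is not constant in $\xi$, for generic $t,t'$. The zeros and poles of $\Phi(\xi,y;\gamma)$ lie among the points $\xi=\pm y\pm\gamma$, modulo periods. The last denominator in $R$ has a simple zero or pole at $\xi=x_{13}^t+\alpha_2-\alpha_3$. This point depends on both $x_1$ and $t$. None of $x_{13}^{t'},x_{23}^t,x_{23}^{t'}$ depends on both, so generically no other factor cancels it.

Hence (B.3) is a non-trivial algebraic equation for $u_{12}$ over $K(AB)\subset\mathcal F_1$. The same argument applies to $u_{13}$ and $u_{23}$.

**Step 2: $\ell_{ij}$ does not depend on $x_k$.**

By Step 1 and (P3), all $e^{\ell_v}$ are algebraic over $\mathcal F_1$. So are the derivatives $\partial_ix_{ij}=\partial_iu_{ij}/f'(x_{ij})$, because $\mathcal F_1$ is closed under differentiation. Lemma B now gives
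$$\partial_i\partial_j\ell_v=0\qquad\text{for all } v \text{ and all } i\ne j. \tag{B.4}$$

Put $P_{ij}=(\partial_i\partial_jx_{ij})(\partial_k\ell_{ij})$. Applying $\partial_j\partial_k$ to (B.2) and using (B.4), we get $P_{ij}+P_{ik}=0$. These three equations force $P_{12}=P_{13}=P_{23}=0$. By (B.1),
$$\partial_k\ell_{ij}=0. \tag{B.5}$$

**Step 3: $u_{ij}$ is an algebraic function of $u_i$ and $u_j$.**

By (B.5) and (2.5), the ratio
$$\frac{\Phi(x_{13},x_{12};\alpha_3-\alpha_2)}{\Phi(x_{13},x_{23};\alpha_1-\alpha_2)}$$
is independent of $x_2$. Fix a generic value $x_3=t$ and put $z=u_{23}^t$, a function of $x_2$ alone. By (P1), $u_{12}$ is then a Möbius function of $z$, with coefficients depending only on $x_1$.

Next, $\partial_1\partial_2\ell_1=0$ and (2.4) give
$$\Psi(x_1,x_{12};\alpha_2)\,\Phi(x_1,x_2;\alpha_1-\alpha_2)=a(x_1)\,b(x_2).$$
Evaluate this at two generic values $s,s'$ of $x_1$ and divide. The factor $b$ cancels. Since $\Psi$ is a Möbius function of $u_{12}$, and hence of $z$, we obtain
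$$\frac{\Phi(s,x_2;\alpha_1-\alpha_2)}{\Phi(s',x_2;\alpha_1-\alpha_2)}=\rho(z),$$
where $\rho$ is rational with constant coefficients.

By (P1), the left side is a non-constant rational function of $u_2$. Hence $u_{23}^t$ is algebraic over $\mathbb C(u_2)$. Exchanging the indices 1 and 2, we see that $u_{13}^t$ is algebraic over $\mathbb C(u_1)$. So the field $K$ of Step 1 is algebraic over $\mathbb C(u_1,u_2)$.

By (B.5), equation (B.3) now reads $R(x_{12})=1$. Therefore $u_{12}$ is algebraic over $\mathbb C(u_1,u_2)$. The other two fields are treated in the same way.

**Step 4: the corner equations.**

By Step 3, Proposition 1 applies with parameters $u_1,u_2,u_3$. It gives $\ell_v=0$ for all $v$.

**Step 5: the quadrilateral equations.**

We return to general $y_i$ and introduce an auxiliary field, as in [8]. By (2.4), the equation $\ell_1=0$ gives
$$\Psi(x_1,x_{12};\alpha_2)\,\Phi(x_1,x_2;\alpha_1-\alpha_2)=\Psi(x_1,x_{13};\alpha_3)\,\Phi(x_1,x_3;\alpha_1-\alpha_3).$$
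The left side is independent of $y_3$ and the right side of $y_2$, so both depend only on $y_1$. By (P1), their common value is $\Psi(x_1,\omega;\alpha_1)$ for a unique $w_1(y_1)=f(\omega)\in\mathbb C\cup\{\infty\}$.

The resulting two equalities are the 3-leg forms, centred at $x_1$, of
$$Q(w_1,u_1,u_j,u_{1j};\alpha_1,\alpha_j)=0,\qquad j=2,3.$$
In the same way, $\ell_2=0$ and $\ell_3=0$ produce $w_2(y_2)$ and $w_3(y_3)$.

For regular values, the equation $Q(w,u_i,u_j,u_{ij};\alpha_i,\alpha_j)=0$ determines $w$ uniquely. Hence $w_1(y_1)=w_2(y_2)=w_3(y_3)$, and this common value is a constant. ∎

## Appendix C. Proof of Theorem 2

The condition $\partial_i\partial_jx_{ij}\equiv0$ is a meromorphic identity for $F$. So for generic $u$ and generic parameters, either all three $x_{ij}$ are separable or none is. We first exclude the former possibility in the case 2.5.

**Separable equations.**

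Write $X=x_{12}$, $Y=x_{13}$, $Z=x_{23}$. Suppose that each is a sum of two non-constant functions of one variable.

In the case 2.5 we have, up to linear terms,
$$\Lambda(x,y;\gamma)=G(x+y)+G(x-y),\qquad G'(\zeta)=\ln\frac{[\zeta+\gamma]}{[\zeta-\gamma]}.$$
The function $G'''$ is rational on $\mathcal G$, and its only poles are double poles at $\pm\gamma$. Applying $\partial_1\partial_2\partial_3$ to (2.3) gives
$$\sum_\zeta G_\zeta'''(\zeta)\,\partial_1\zeta\,\partial_2\zeta\,\partial_3\zeta=0. \tag{C.1}$$
Here $\zeta$ runs over the six combinations $X\pm Y$, $X\pm Z$, $Y\pm Z$, and $G_\zeta$ is $G$ with the appropriate parameter. Each combination has the form $\zeta=p_1(x_1)+p_2(x_2)+p_3(x_3)$, and none is constant.

*Claim. If one combination $\zeta$ depends on all three variables, then another combination $\tilde\zeta$ satisfies $d\tilde\zeta=\lambda\,d\zeta$ for some constant $\lambda\neq0$.*

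To prove this, take the summands $p_i$ of all six combinations that depend on $x_i$. Let $V_i$ be a smooth variety whose function field is generated by their derivatives and by the functions $f(p_i)$, $f'(p_i)$. Functions of different variables are linearly disjoint, so (C.1) holds identically on $V_1\times V_2\times V_3$.

After shrinking the $V_i$, each non-constant summand defines a submersion $V_i\to\mathcal G$. We may also assume that each non-zero derivative $\partial_ip_i$ is a regular function without zeros.

The term of $\zeta$ in (C.1) has a pole along a component $H$ of the hypersurface $\zeta=\gamma$. Some other term must have a pole along $H$ too, so some other combination $\tilde\zeta$ is constant on $H$. Along $H$ we therefore have $d\tilde\zeta=\lambda\,d\zeta$, that is,
$$d\tilde p_i=\lambda\,dp_i,\qquad i=1,2,3.$$
Thus $\lambda$ is determined by the point of $V_1$, and also by the point of $V_2$. The projections of $H$ to $V_1\times V_2$ and to $V_3$ are open. So $\lambda$ is constant and the three relations hold identically. Finally $\lambda\ne0$, because $\tilde\zeta$ is not constant. This proves the claim.

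At least one of $X\pm Y$ depends on all three variables. After changing the sign of $Y$ if necessary, we may assume that $X-Y$ does. It is not proportional to $X+Y$, since $X$ and $Y$ are linearly independent modulo constants. By the claim, after possibly changing the sign of $Z$,
$$Z=cX+(1-c)Y+\text{const}.$$
Here $c\neq0,1$, because $Z$ depends on $x_2$ and on $x_3$.

Express the six combinations through $X$ and $Y$. The coefficients of each difference add up to $0$. The three sums are distinct, and the coefficients of each add up to $2$. So no sum is proportional to another combination, and by the claim each sum is independent of one variable.

- For $X+Y$ that variable must be $x_1$. Together with $\partial_1Z=0$, this gives $c=1/2$.
- For $X+Z=(1+c)X+(1-c)Y+\text{const}$ it must be $x_2$. This gives $c=-1$.

These conclusions contradict each other, so the separable case does not occur.

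**The function $g$.**

Theorem 1 now applies in all cases. Define a meromorphic function $w(u,u_i,u_j;\alpha_i,\alpha_j)$ by $Q(w,u_i,u_j,F;\alpha_i,\alpha_j)=0$. By Theorem 1, its values on the three faces agree. Each $u_i$ and each $\alpha_i$ is absent from one of the faces. Hence $w=g(u)$.

**Consistency.**

Suppose that $g$ is not constant and that the equation is consistent. Fix generic values $w=g(u)$, $u_{12}$, $u_{13}$, $u_{23}$ coming from a solution.

By the tetrahedron property, the six ABS equations on the cube have a one-parameter family of solutions with these four values. The parameter is $u_{123}$. It determines the other three vertices through the faces that contain $u_{123}$.

The consistent equation gives $Q(g(u_i),u_{ij},u_{ik},u_{123};\alpha_j,\alpha_k)=0$. So $g(u_1),g(u_2),g(u_3),u_{123}$ is a member of this family. In particular,
$$Q(w,g(u_1),g(u_2),u_{12};\alpha_1,\alpha_2)=0=Q(w,u_1,u_2,u_{12};\alpha_1,\alpha_2).$$

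Let $w=f(\omega)$, and let $m_i(v)$ denote $\Psi(\omega,y;\alpha_i)$ regarded as a Möbius function of $v=f(y)$. Comparing the two 3-leg forms centred at $\omega$, we find
$$\frac{m_1(g(u_1))}{m_1(u_1)}=\frac{m_2(g(u_2))}{m_2(u_2)}.$$
Both sides are therefore independent of $u_1$ and $u_2$. So $g$ is a Möbius transformation that fixes the zero and the pole of $m_1$.

In every case except H3|δ=0, the zero of $m_1$ moves with $w$. Then $g$ has infinitely many fixed points and is the identity. For H3|δ=0 the zero and the pole are $0$ and $\infty$, and $g$ is a dilation. ∎
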